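\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Deterministic Vertex Mincut with Large Sides in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute an exact global minimum vertex cut of a vertex-weighted, directed graph in deterministic $m^{1+o(1)}$ time, provided that some minimum cut has at least $n/2^{(\log n)^{0.3}}$ vertices on each side. Jiang, Nalam, Saranurak and Yingchareonthawornchai (STOC 2025) identified cuts with large sides as the bottleneck for deterministic vertex connectivity, and asked for an $o(mn)$-time algorithm even on unweighted, undirected graphs. A randomized algorithm handles these cuts by sampling a vertex from each side. We de-randomize this step for arbitrary sampling distributions, without ever identifying such a pair of vertices. Our main tool is a decomposition of a residual network into clusters that vote on the location of the cut, with an error that is a small fraction of the error we started with.
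\end{abstract}

\section{Introduction}

A \emph{vertex cut} of a directed graph $G=(V,E)$ with vertex weights $w$ is a partition $(L,S,R)$ of $V$ such that the \emph{sides} $L$ and $R$ are nonempty and no edge goes from $L$ to $R$. Its weight is $w(S)$, and the vertex mincut problem asks for a cut of least weight. Undirected graphs are the special case in which every edge is present in both directions.

For \emph{edge} cuts in undirected graphs, randomness is no longer needed. Karger's near-linear time algorithm~\cite{Kar00} was de-randomized by Li~\cite{Li21} in $m^{1+o(1)}$ time, and the running time was later made near-linear by Henzinger, Li, Rao and Wang~\cite{HLRW24}. For edge cuts in directed graphs, a randomized almost-linear time algorithm was found recently~\cite{FLSW26}.

Vertex cuts have been more resistant. With randomness, unweighted undirected graphs can be handled in $m^{1+o(1)}$ time~\cite{LNP21}. For weighted directed graphs, the $\widetilde O(mn)$ bound of Henzinger, Rao and Gabow~\cite{HRG00} was only recently improved~\cite{CMT26}, and $(1+\e)$-approximations take almost-linear time~\cite{Qua26}. Without randomness, Jiang, Nalam, Saranurak and Yingchareonthawornchai~\cite{JNSY25}, improving on Gabow~\cite{Gab06}, obtained $mn^{1+o(1)}$ time for weighted directed graphs, and $m^{1+o(1)}\kappa$ time for unweighted undirected graphs of connectivity $\kappa$.

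The authors of~\cite{JNSY25} traced the limit of deterministic techniques to a case that is trivial with randomness. If $L$ and $R$ both have $\Omega(n)$ vertices, then a random pair of vertices lies in $L\times R$ with constant probability, and one max-flow computation finds the cut. A fixed list of pairs that always meets $L\times R$ must have length $\Omega(n)$. They asked whether $o(mn)$ deterministic time is possible when $|L|,|S|,|R|=\Omega(n)$ in an unweighted, undirected graph. We solve this case in almost-linear time, for weighted and directed graphs of any density. More generally, we can simulate the sampling of a pair from any two distributions.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a directed graph with polynomially bounded positive integer vertex weights, two probability distributions $y,y'$ on $V$, and a number $q\ge2$, and runs in $2^{O(\log^3q)}m^{1+o(1)}$ time. If some vertex cut $(L,S,R)$ has $y(L)\ge1/q$ and $y'(R)\ge1/q$, then the algorithm returns a vertex cut of weight at most $w(S)$.
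\end{theorem}

The guarantee holds for all such $(L,S,R)$ at once. The returned cut need not have large sides itself. Taking uniform distributions gives the following.

\begin{corollary}
A vertex mincut of a weighted, directed graph can be computed in deterministic $m^{1+o(1)}$ time whenever some vertex mincut has $|L|,|R|\ge n/2^{(\log n)^{0.3}}$.
\end{corollary}

The same holds if each side is measured by its share of the total weight or of the total degree. We do \emph{not} obtain an almost-linear time algorithm for all graphs. When every mincut has a polynomially small side, one must also localize the flow computations, and this paper does not do so.

\subsection{Our Techniques}

Like Li~\cite{Li21}, we remove a sampling step by using expanders to describe all cuts of small capacity at once. The difficulty is different, however. A vertex of $S$ may have a single light neighbor in $R$, so no approximate description of $L$ tells us whether a given vertex belongs to it.

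\paragraph{Two vectors instead of two vertices.}
Suppose we want a cut of weight less than $k$. By Hall's theorem, it suffices to find $k$ units of vertex weight $z$ inside $L\cup S$ and $k$ units $z'$ inside $S\cup R$. For an arbitrary choice of $z$ and $z'$, the \emph{error} $z(R)+z'(L)$ bounds the capacity leaving $L$ in a certain residual network. We halve the error repeatedly until it is below $1$.

\paragraph{Clusters that vote.}
We move the mass of $y$ through the residual network until it settles in expanders, which we call clusters. Little capacity leaves $L$, so almost all of this mass lies in clusters that are essentially inside $L$ or essentially outside it. Each cluster proposes a piece of a new vector $z$, and the proposals from inside $L$ have much smaller error than the old vector. All proposals lie within a vector of small total weight, so they overlap heavily. If $y(L)$ is very close to $1$, or if the proposals nearly coincide, then a vote determines half of the missing weight.

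\paragraph{Using disagreement.}
Otherwise, we compute a short list of proposals by matching moments. Either the clusters inside $L$ gather around one listed proposal, and we restrict $y$ to its vicinity, or two listed proposals are accurate and far apart. In the second case we know \emph{more} than $k$ units of weight inside $L\cup S$, and the residual network carries the surplus to vertices of $L$. Either way we obtain a better distribution. This can happen only $O(\log q)$ times, so we can afford to try every entry of the list.

\paragraph{Borrowed ideas.}
Lemma~\ref{lem:hall} is a weighted form of the known link between connectivity of digraphs and extendability of matchings~\cite{RST99}. Lemma~\ref{lem:mix} follows the cut-matching game of~\cite{KKOV07} and its deterministic and directed versions~\cite{CGL20,BPS20}. Lemma~\ref{lem:moments} combines expander walks~\cite{AKS87} with greedy moment matching~\cite{Wel09}, in the spirit of the deterministic regularity algorithm of~\cite{FLZ19}. Grouping vertices by similar neighborhoods is also central to~\cite{JNSY25}.

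\subsection{Preliminaries}

The graph has $n$ vertices and $m\ge n$ edges, and $n$ exceeds a sufficiently large constant. Let $\G(X)$ consist of $X$ and all out-neighbors of $X$. For a vector $a$ we write $a(X)=\sum_{v\in X}a(v)$, and similarly for matrices. We write $\|a\|$ for the $\ell_1$-norm. Inequalities and maxima of vectors are taken coordinatewise.

We may assume that
\[ 2^{(\log\log n)^6}\le q\le 2^{(\log n)^{1/3}}. \]
Raising $q$ to the lower bound costs a factor $n^{o(1)}$, and above the upper bound we have time for a max-flow between every pair. In particular, every polylogarithmic factor is $q^{o(1)}$.

Fix an integer $1\le k\le w(V)$ and call a vertex cut \emph{light} if its weight is less than $k$. \textbf{Every procedure below stops as soon as it finds a light cut}, and its other guarantees refer to the case that it finds none. For the analysis only, fix a light cut $(L,S,R)$. Running times and bounds that do not mention $L$ or $R$ never rely on its existence.

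We describe the algorithm in exact arithmetic. To implement it with $O(\log n)$-bit numbers, round masses and vectors to multiples of a small inverse polynomial, preserving their prescribed totals and upper bounds. Infeasible flows then still certify light cuts exactly, and the inverse-polynomial perturbations fit in the slack of our error bounds.

\subsubsection{Certifying a Cut by Two Vectors}

A \emph{$k$-vector} is a vector $z$ with $0\le z\le w$ and $\|z\|=k$. A \emph{transport} for a pair of $k$-vectors $(z,z')$ is a matrix $x\ge0$, supported on the pairs $(t,h)$ with $h\in\G(t)$, that has row sums $w-z'$ and column sums $w-z$. For any $X\subseteq V$, the rows in $X$ use only columns in $\G(X)$, so
\begin{equation}\label{eq:cut}
x(V\sm X,\G(X))=w(\G(X)\sm X)-z(\G(X))+z'(X).
\end{equation}

\begin{lemma}\label{lem:hall}
Given $k$-vectors $z,z'$, one max-flow computation finds either a light cut or a transport $x$. Any transport satisfies
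\[ 0\le x(V\sm L,L\cup S)\le z(R)+z'(L)-1. \]
In particular, a light cut is found if $z(R)+z'(L)<1$.
\end{lemma}
\begin{proof}
If there is no transport, the max-flow gives a nonempty $X$ with $(w-z')(X)>(w-z)(\G(X))$. That is, $w(\G(X)\sm X)<z(\G(X))-z'(X)\le k$. If $\G(X)=V$, this would say $w(V\sm X)<z'(V\sm X)$, which is false. Hence $(X,\G(X)\sm X,V\sm\G(X))$ is a light cut. If $x$ is a transport, then
\[ x(V\sm L,L\cup S)=(w-z)(L\cup S)-(w-z')(L)=w(S)-k+z(R)+z'(L).\qedhere \]
\end{proof}

Reversing all edges exchanges $L$ with $R$ and $z$ with $z'$, and transposes $x$. So every statement about the left side has a mirror image for the right side.

\begin{lemma}\label{lem:nbr}
Let $0\le z_0\le w$, let $s=k-\|z_0\|\ge0$, and let $y$ be a distribution. In $O(m)$ time we can find a light cut or a vector $a$ with $0\le a\le w-z_0$, $\|a\|=s$ and $a(R)\le s\cdot y(V\sm L)$.
\end{lemma}
\begin{proof}
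If $w(\G(t))<k$ for some vertex $t$, then $\{t\}$ is the left side of a light cut. Otherwise, choose for each $t$ a vector $0\le a_t\le w-z_0$ of total $s$ supported on $\G(t)$. Then $a_t(R)=0$ for $t\in L$, so $a=\sum_ty(t)a_t$ works.
\end{proof}

Our main technical result is the following. Let $\e_0=q^{-23}$ and $p^+=\min\{5p/4,(1+p)/2\}$.

\begin{theorem}\label{thm:improve}
Let $y,y'$ be distributions and let $p,p'\in[1/q,1-\e_0/2]$. In deterministic $2^{O(\log^3q)}m^{1+o(1)}$ time, we can find either a light cut or two lists $\mathcal Y,\mathcal Y'$ of $2^{O(\log^2q)}$ distributions such that:
\begin{enumerate}
\item $\mathcal Y$ is empty if $1-p\le\e_0$, and $\mathcal Y'$ is empty if $1-p'\le\e_0$.
\item If $y(L)\ge p$ and $y'(R)\ge p'$, then some member of $\mathcal Y$ has mass at least $p^+$ on $L$, or some member of $\mathcal Y'$ has mass at least $(p')^+$ on $R$.
\end{enumerate}
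\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $p=p'=1/q$ and apply Theorem~\ref{thm:improve}. Recurse on $(\tilde y,p^+,y',p')$ for each $\tilde y\in\mathcal Y$, and symmetrically for $\mathcal Y'$. The map $p\mapsto p^+$ multiplies $p$ by $5/4$ until $p\ge2/3$, and then halves $1-p$. By property~1, the parameters stay in the allowed range and the recursion has depth $O(\log q)$. So there are $2^{O(\log^3q)}$ calls.

Suppose that $y(L),y'(R)\ge1/q$. By property~2, a call whose hypotheses hold either finds a light cut or has a child whose hypotheses hold. Hence some call finds a light cut.

Finally, binary search over $k$ for a value that succeeds while $k-1$ fails, regarding $0$ as a failure. Every $k>w(S)$ succeeds, so the cut found has weight at most $k-1\le w(S)$.
\end{proof}

\subsubsection{Flows and Expanders}

Max-flow on $m'$ arcs with capacities polynomial in $n$ takes deterministic $m'n^{o(1)}$ time~\cite{BCK23}. The amounts sent from each source to each sink in a path decomposition, of which $O(m')$ are nonzero, can be found in near-linear time with dynamic trees~\cite{ST83}. We also use the weighted expander decomposition of Li and Saranurak, with uniform demands and trade-off parameter $\log\log n$.

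\begin{theorem}[\cite{LS21}]\label{thm:ed}
Let $W$ be an undirected graph with $N\le n$ vertices and $m'$ edges, whose weights lie in $[1/\poly(n),\poly(n)]$. In deterministic $(N+m')n^{o(1)}$ time, we can partition its vertices so that the weight between parts is at most $N/100$, and every part $Z$ satisfies $W(Y,Z\sm Y)\ge\phi\min\{|Y|,|Z\sm Y|\}$ for all $Y\subseteq Z$. Here $\phi=2^{-O((\log\log n)^5)}=q^{-o(1)}$.
\end{theorem}

\section{Dense Case}

This informal section is not used later. Suppose that $w(V)\le Kk$ for some $K=n^{o(1)}$, and that $y(L)\ge1-\e$. Let every vertex $t$ vote for all of $\G(t)$ with weight $y(t)$, and let $Z$ be the set of vertices that receive more than $\e$ in votes. A vertex of $R$ gets no vote from $L$, so $Z\subseteq L\cup S$. Unless some single vertex is the side of a light cut, each $t$ has $w(\G(t)\sm Z)\ge k-w(Z)$. Averaging over $t$ gives
\[ k-w(Z)\le\e\, w(V)\le\e Kk. \]
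So if $\e\le1/(2K)$, we have found half of the vector $z$ with no error at all.

Two obstacles remain. First, the argument cannot be repeated, because the weight $s$ still missing from $z$ soon becomes much smaller than $w(V)$. In Section~\ref{sec:decomp} we restore the dense case at every scale. We replace vertices by clusters whose votes all lie within a total weight of $n^{o(1)}s$, at the price of a small error. Second, we start with $\e$ close to $1$, and it must be made very small. Sections~\ref{sec:narrow} to~\ref{sec:combine} show that whenever the vote is inconclusive, we can improve $y$ or $y'$.

\section{General Case}

We now prove Theorem~\ref{thm:improve}. The parameters are collected in Figure~\ref{fig:par}.

\begin{figure}[ht]\centering
\begin{tabular}{|l|l|l|}\hline
Parameter & Value & Role\\\hline
$K$ & $q^{16}$ & scale at which mass is moved\\
$\delta$ & $q^{-4}$ & fraction that a flow may leave unmatched\\
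$\e$ & $1-p$ & upper bound on $y(V\sm L)$\\
$\e_0$ & $q^{-23}$ & value of $\e$ below which every vote is conclusive\\
$r$ & $\lceil10^5\ln(20q)\rceil$ & number of moments matched\\\hline
\end{tabular}
\caption{Parameters used in the proof of Theorem~\ref{thm:improve}.}\label{fig:par}
\end{figure}

\subsection{Decomposition into Voting Clusters}\label{sec:decomp}

Let $x$ be a transport and let $U\subseteq V$. The \emph{residual network} $H[U]$ has a node for each $t\in U$, called a \emph{terminal}, and a separate node for each $h\in\G(U)$, called a \emph{hub}. For $t\in U$ and $h\in\G(t)$, it has an arc $t\to h$ of infinite capacity and an arc $h\to t$ of capacity $x(t,h)$. Its size is $O(m_U)$, where $m_U=\sum_{t\in U}|\G(t)|$.

In all our flow problems the sources are terminals. We may therefore take the source side of a minimum cut to consist of a set $Y$ of terminals and the hubs $\G(Y)$. The capacity that leaves it within $H[U]$ is
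\[ \partial_UY:=x(U\sm Y,\G(Y)). \]
Define the \emph{leak} $\eta_U=x(U\sm L,L\cup S)$. A path from a terminal in $L$ to a terminal outside $L$, or to a hub in $R$, uses an arc counted by $\eta_U$. So a feasible flow carries at most $\eta_U$ along such paths.

The following form of the cut-matching game is proved in Appendix~\ref{app:mix}.

\begin{lemma}\label{lem:mix}
Given a set $U$ of size $N$ and a number $\theta>0$, we can compute one of the following in $m_Un^{o(1)}$ time.
\begin{enumerate}
\item A set $Y\subseteq U$ with $\delta N<|Y|<(1-\delta)N$ and $\partial_UY\le\theta N$.
\item A nonnegative $U\times U$ matrix $P$ with $\widetilde O(m_U)$ nonzero entries, row and column sums at most $1$, and $P(U,U)\ge(1-\delta)N$. It satisfies $\theta P(U\cap L,U\sm L)\le\eta_U$. Moreover, for every $B\subseteq U$ with $|B|\le N/2$, the principal submatrix $P_B$ has spectral norm at most $1-q^{-1/2}$.
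\end{enumerate}
\end{lemma}

The unmatched fraction $\delta$ is far larger than the error we can tolerate in the end. The point of the next lemma is that its errors (b) and (c) are proportional to $\eta$, with no additive term in $\delta$ or in $1-y(L)$.

\begin{lemma}\label{lem:decomp}
Let $z_0+z_1$ and $z'$ be $k$-vectors, with $z_0,z_1\ge0$ and $s:=\|z_1\|=k-\|z_0\|>0$. Let $y$ be a distribution. In $q^{O(1)}m^{1+o(1)}$ time, we can find either a light cut or the following:
\begin{itemize}
\item a probability distribution $\lambda$ on a set $J$ of \emph{clusters};
\item for each $j\in J$, a distribution $y_j$ on $V$ and a \emph{proposal} $v_j$, with $0\le v_j\le w-z_0$ and $\|v_j\|=s$.
\end{itemize}
The vectors have $q^{O(1)}m$ nonzero entries in total, and $\|\max_jv_j\|\le q^6Ks$. If $(z_0+z_1)(R)+z'(L)\le\eta$, then the clusters can be classified as \emph{good} and \emph{bad} so that
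\begin{enumerate}
\item[(a)] $\lambda(\mathrm{bad})\le\big(1-y(L)+q^7\eta/(Ks)\big)/(1-q^{-2})$,
\item[(b)] $\sum_{j\ \mathrm{good}}\lambda_j\,y_j(V\sm L)\le2q^7\eta/(Ks)$,
\item[(c)] $\sum_{j\ \mathrm{good}}\lambda_j\,v_j(R)\le q^8\eta/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z_0+z_1$ and compute a transport $x$ for $(z,z')$. By Lemma~\ref{lem:hall}, we have $\eta\ge1$, and the leaks of disjoint sets add up to at most $\eta$. Let $M=Ks$.

\paragraph{The recursion.}
A call receives a \emph{region} $U\subseteq V$ and a nonzero mass vector $\mu\ge0$ on $U$. The first call has $U=V$ and $\mu=My$. Apply Lemma~\ref{lem:mix} with $N=|U|$ and $\theta=\|\mu\|/N$.

\emph{If it returns a set $Y$}, compute a max-flow in $H[U]$ from the mass on $U\sm Y$ to unbounded sinks on the terminals of $Y$. The source side $Y'\subseteq U\sm Y$ of a minimum cut contains all the unrouted mass, and $\partial_UY'\le\|\mu\|$. Move the routed mass to its destinations, and recurse on $Y$ and $Y'$ with the mass that they now hold.

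\emph{If it returns a matrix $P$}, compute a max-flow in $H[U]$ from $\mu$ to sinks of capacity $2\theta$ on all terminals. The source side $Y$ of a minimum cut contains all the unrouted mass and satisfies $2\theta|Y|+\partial_UY\le\|\mu\|$, so $|Y|\le N/2$. Recurse on $Y$ with the unrouted mass. Let $\pi_0\le2\theta\mathbf 1$ be the routed mass at its destinations, as a row vector. Create a cluster $j$ with region $U_j=U$ and final mass $\pi_j=\pi_0P^q$.

Regions shrink by a factor of at least $1-\delta$, so there are at most $q^5$ levels. The regions on one level are disjoint and hold total mass at most $M$. This gives the running time of the recursion. Discard clusters with no final mass, and set $\lambda_j=\|\pi_j\|/\sum_i\|\pi_i\|$ and $y_j=\pi_j/\|\pi_j\|$.

\paragraph{Following the mass.}
Think of the mass as particles that follow the flow paths and then take $q$ steps according to $P$. A particle dies in a step with the probability missing from its row of $P$. The column sums of $P$ are at most $1$, so each terminal holds mass at most $2\theta$ throughout the walk. In one step, therefore, mass at most $2\theta\delta N=2\delta\|\mu\|$ dies, and mass at most $2\eta_U$ moves from $L$ to $V\sm L$.

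A particle visits at most $\log_2n+1$ calls that return a matrix, because each of them halves the region. So the mass that dies is at most $2\delta q(\log_2n+1)M$, and
\begin{equation}\label{eq:total}
\textstyle\sum_j\|\pi_j\|\ge(1-q^{-2})M.
\end{equation}
Say that a particle \emph{escapes} if it ever moves from a terminal in $L$ to a terminal outside $L$. Each call performs one flow that moves mass and at most $q$ steps. So the mass that escapes is at most $(2q+1)q^5\eta$.

Call cluster $j$ \emph{good} if $|U_j\cap L|\ge|U_j|/2$, and \emph{bad} otherwise. Let $B_j=U_j\sm L$ if it is good, and $B_j=U_j\cap L$ if it is bad, so that $|B_j|\le|U_j|/2$. Say that a particle is \emph{trapped} if it survives and spends its whole walk in $B_j$. By Cauchy--Schwarz and Lemma~\ref{lem:mix}, the mass trapped in a cluster is at most $2\theta N(1-q^{-1/2})^q\le2\|\mu\|e^{-\sqrt q}$. Summed over all clusters, this is at most $2q^5Me^{-\sqrt q}\le1$. Hence escaped and trapped particles together have mass at most $q^7\eta$.

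A particle that ends in a bad cluster started outside $L$, escaped, or is trapped. With \eqref{eq:total}, this proves (a). A particle that ends outside $L$ in a good cluster escaped or is trapped. This proves (b).

\paragraph{The proposals.}
Call cluster $j$ \emph{heavy} if $\lambda_j\ge1/K$. For each of the at most $K$ heavy clusters, let $v_j$ be the vector that Lemma~\ref{lem:nbr} gives for $y_j$.

For any other cluster, with region $U$, compute a max-flow in $H[U]$ from the supply $s\cdot y_j$ to the hubs, where hub $h$ can absorb $z_1(h)+x(V\sm U,h)$. Suppose that its value is less than $s$. Then the source side $X$ of a minimum cut is nonempty and satisfies
\[ z_1(\G(X))+x(V\sm X,\G(X))<s. \]
Adding $z_0(\G(X))\le k-s$ gives $z(\G(X))+x(V\sm X,\G(X))<k$. So $\G(X)\ne V$, and by \eqref{eq:cut} we have $w(\G(X)\sm X)<k$. We have found a light cut.

Otherwise, let $v_j$ be the vector of absorbed amounts. Then $\|v_j\|=s$ and $v_j\le z_1+(w-z)=w-z_0$. Also $v_j(R)\le s\cdot y_j(V\sm L)+\eta_U$. The absorbing capacities are computable in $O(m_U)$ time from the column sums of $x$. Since $\sum_j\eta_{U_j}\le q^5\eta$, property (b) gives
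\[ \sum_{j\ \mathrm{good}}\lambda_jv_j(R)\le s\cdot\frac{2q^7\eta}{Ks}+\frac{q^5\eta}K\le\frac{q^8\eta}K, \]
which is (c).

It remains to bound $\max_jv_j$. For a region $U$ with parent $\widehat U$, define $d_U(h)=x(\widehat U\sm U,h)$ for $h\in\G(U)$, and $d_U(h)=0$ elsewhere. Then $\|d_U\|=\partial_{\widehat U}U$ is at most the mass of the parent call. Each call has at most two children, so $d=\sum_Ud_U$ satisfies $\|d\|\le2q^5M$. Summing over a region $U$ and its ancestors shows that $x(V\sm U,h)\le d(h)$ for $h\in\G(U)$. So $v_j\le z_1+d$ for every cluster that is not heavy, and
\[ \|\max\nolimits_jv_j\|\le s+2q^5Ks+Ks\le q^6Ks.\qedhere \]
\end{proof}

\subsection{Narrow Case}\label{sec:narrow}

The algorithm for Theorem~\ref{thm:improve} works in rounds. A round starts with $k$-vectors $z,z'$ and a number $\eta\ge1/2$, and runs the loop below for each of the two sides. We describe the left side. For a nonempty set $F$ of clusters, write $y_F=\sum_{j\in F}\lambda_jy_j/\lambda(F)$.

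\medskip\noindent
Set $z_0=0$, and let $s$ always denote $k-\|z_0\|$. While $\e s>\eta/q^2$, do the following.
\begin{enumerate}
\item Choose $0\le z_1\le\max\{z-z_0,0\}$ with $\|z_1\|=s$. Then $z_0+z_1\le\max\{z_0,z\}$ is a $k$-vector. Apply Lemma~\ref{lem:decomp} to $z_0,z_1,z',y$.
\item If $\e\le\e_0$, let $\tau(h)$ be the largest $\sigma$ with $\lambda\{j:v_j(h)\ge\sigma\}\ge4\e$. Set $u=\sum_j\lambda_j\min\{v_j,\tau\}$.
\item If $\e>\e_0$, let $v^\circ$ be a coordinatewise median of the proposals under $\lambda$. Let $D$ be the least radius for which $A=\{j:\|v_j-v^\circ\|\le D\}$ has $\lambda(A)\ge2/3$. Add $y_{J\sm A}$ to $\mathcal Y$, unless $A=J$.
\begin{itemize}
\item If $D>ps/10$, leave the loop. We say that this side is \emph{wide}.
\item Otherwise, let $u(h)$ be the largest $\sigma$ with $\lambda\{j\in A:v_j(h)<\sigma\}\le p/4$.
\end{itemize}
\item Add to $z_0$ the multiple of $u$ that has total $s/2$.
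\end{enumerate}

\begin{claim}\label{clm:size}
In step 4, we have $u\le w-z_0$ and $\|u\|\ge s/2$. Hence the loop has $O(\log n)$ iterations.
\end{claim}
\begin{proof}
Let $c=\max_jv_j$, so that $\|c\|\le q^{22}s$. In both cases $u\le c\le w-z_0$.

In step 2, the clusters with $v_j(h)>\tau(h)$ have total weight less than $4\e$. So $s-\|u\|\le4\e_0\|c\|\le s/2$.

In step 3, the clusters in $A$ with $v_j(h)\le u(h)$ have total weight at least $p/4$. So
\[ \frac p4\sum_h\max\{v^\circ(h)-u(h),0\}\le\sum_{j\in A}\lambda_j\|v^\circ-v_j\|\le D. \]
Since $\|v^\circ\|\ge s-D$, we get $\|u\|\ge s-5D/p\ge s/2$.
\end{proof}

Until the end of Section~\ref{sec:wide}, we analyze the round under the following hypothesis:
\begin{equation}\tag{H}
z(R)\le\eta,\quad z'(L)\le\eta,\quad y(L)\ge p,\quad\text{and no member of $\mathcal Y$ has mass at least $p^+$ on $L$.}
\end{equation}
Here $\mathcal Y$ is the final list. Let $g(F)$ be the total $\lambda$-weight of the good clusters in $F$, and let $\xi=3\eta/q^8$.

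\begin{claim}\label{clm:loop}
At all times, $z_0(R)\le\eta/q^6$. In every iteration:
\begin{enumerate}
\item[(i)] $\lambda(\mathrm{bad})\le2\e$ and $g(J)\ge0.99p$;
\item[(ii)] $\sum_{j\ \mathrm{good}}\lambda_jv_j(R)\le\xi$;
\item[(iii)] if $y_F$ is added to $\mathcal Y$, then $g(F)\le\frac54p\,\lambda(F)+p/1000$;
\item[(iv)] if $\e>\e_0$, then $g(A)\ge p/2$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on the iterations. While $z_0(R)\le\eta/q^6$, Lemma~\ref{lem:decomp} applies with $3\eta$ in place of $\eta$, and the loop condition gives $\eta<q^2\e s$.

By (a), $\lambda(\mathrm{bad})\le\e(1+3q^{-7})/(1-q^{-2})\le\e(1+2q^{-2})$. This gives (i), because $p\ge1/q$. Statement (ii) is (c). By (b), $\lambda(F)y_F(L)\ge g(F)-6q^{-7}$, while (H) gives $y_F(L)<5p/4$. This proves (iii). Since $\lambda(J\sm A)\le1/3$, statements (i) and (iii) imply (iv).

Next we bound $u(R)$. In step 2, the bad clusters contribute at most $2\e\tau(h)$ to $u(h)$. Good clusters of total weight at least $2\e$ have $v_j(h)\ge\tau(h)$, so the good clusters contribute at least as much. By (ii), $u(R)\le2\xi$.

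In step 3, by (iv), good clusters of total weight at least $p/4$ have $v_j(h)\ge u(h)$. By (ii), $u(R)\le4\xi/p$.

So each iteration increases $z_0(R)$ by at most $4q\xi=12\eta/q^7$. Over $O(\log n)$ iterations, the total is at most $\eta/q^6$.
\end{proof}

When the loop ends, for either reason, apply Lemma~\ref{lem:nbr} to $z_0$ and $y$, and let $\hat z=z_0+a$. This is a $k$-vector with
\begin{equation}\label{eq:complete}
\hat z(R)\le\eta/q^6+\e s.
\end{equation}

\subsection{Wide Case}\label{sec:wide}

Suppose now that the left side is wide, and keep the notation of the last iteration. From $D>ps/10$ and $\e s>\eta/q^2$ we get
\begin{equation}\label{eq:wide}
\eta\le10q^3\e D,\qquad \xi\le30\e D/q^5,\qquad\|\max\nolimits_jv_j\|\le10q^{23}D.
\end{equation}
We would like to sample a good cluster. The next lemma, proved in Appendix~\ref{app:moments}, is our deterministic substitute.

\begin{lemma}\label{lem:moments}
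Let $\lambda$ be a distribution on vectors $a_j\ge0$ indexed by $V$. Suppose that the vectors have $q^{O(1)}m$ nonzero entries in total and that $\|\max_ja_j\|\le q^{24}$. In $2^{O(\log^3q)}m$ time, we can list $2^{O(\log^2q)}$ indices such that for every $B\subseteq V$, some listed $j$ satisfies
\[ (1-a_j(B))^r\ge\E_{i\sim\lambda}(1-a_i(B))^r-q^{-30}. \]
\end{lemma}

Let $F\subseteq J$, and let $b_j\ge D/4$ for $j\in F$. Write $\textsf{Select}(F,b)$ for the list that Lemma~\ref{lem:moments} returns on the vectors $a_j=v_j/b_j$, with $\lambda$ conditioned on $F$. The lemma applies by \eqref{eq:wide}.

\begin{claim}\label{clm:select}
Suppose that $\lambda(F)\ge1/3$, that $g(F)\ge p/10$, and that $v_j(R)\le b_j$ for all $j\in F$. Then $\textup{\textsf{Select}}(F,b)$ contains a cluster $j$ with $v_j(R)\le\e b_j/7000$.
\end{claim}
\begin{proof}
We have $a_j(R)\in[0,1]$ on $F$. Conditioned on $F$, a cluster is good with probability at least $\max\{p/10,1-6\e\}$. Using $(1-a)^r\ge1-ra$ on the good clusters, Claim~\ref{clm:loop}(ii) and \eqref{eq:wide} give
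\[ \E(1-a_i(R))^r\ge\max\{p/10,1-6\e\}-12r\xi/D\ge\max\{p/10,1-6\e\}-\e/q^3. \]
Since $q^{-30}\le\e/q^3$, some listed $j$ has $e^{-ra_j(R)}\ge\max\{p/20,1-7\e\}$. If $\e\le1/14$, then $ra_j(R)\le14\e$. Otherwise, $ra_j(R)\le\ln(20q)\le14\e\ln(20q)$. In both cases $a_j(R)\le14\e/10^5\le\e/7000$.
\end{proof}

\begin{claim}\label{clm:median}
For every vector $v$, the set $F_v=\{j:\|v_j-v\|>D/8\}$ has $\lambda(F_v)>1/3$.
\end{claim}
\begin{proof}
Suppose that $\lambda(J\sm F_v)\ge2/3$. In each coordinate $h$, clusters of total weight at least $1/2$ lie at or beyond the median as seen from $v(h)$. So clusters in $J\sm F_v$ of total weight at least $1/6$ satisfy $|v_j(h)-v(h)|\ge|v^\circ(h)-v(h)|$. Summing over $h$ gives $\|v^\circ-v\|\le6D/8$. Then all of $J\sm F_v$ is within distance $7D/8$ of $v^\circ$, which contradicts the minimality of $D>0$.
\end{proof}

We now build a list of \emph{candidates}. For each proposal $v$ listed by $\textsf{Select}(A,3D)$, do the following.
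\begin{enumerate}
\item Add $y_{J\sm F_v}$ to $\mathcal Y$.
\item For each proposal $v'$ listed by $\textsf{Select}(F_v,b)$, where $b_j=2\|v_j-v\|$, create the candidate
\[ u=z_0+\max\{v,v'\}. \]
\end{enumerate}
Every candidate satisfies $0\le u\le w$. Its \emph{surplus} is $\Delta:=\|u\|-k=\|v-v'\|/2>D/16$.

\begin{lemma}\label{lem:surplus}
Some candidate satisfies $u(R)\le\e\Delta/50$.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:loop}(ii) and (iv), some cluster in $A$ has $v_j(R)\le2\xi/p\le D$. Any two proposals in $A$ are within distance $2D$, so $v_j(R)\le3D$ throughout $A$. By Claim~\ref{clm:select}, the first list contains a proposal $v$ with $v(R)\le\e D/2000$. Fix this $v$.

By Claim~\ref{clm:median} and Claim~\ref{clm:loop}(iii), we have $g(J\sm F_v)\le0.84p$. Hence $g(F_v)\ge p/10$. For $j\in F_v$, we have $v_j(R)\le v(R)+\|v_j-v\|\le b_j$. So Claim~\ref{clm:select} gives a listed $v'$ with $v'(R)\le4\e\Delta/7000$.

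Finally, $z_0(R)\le\eta/q^6\le\e D/2000$ by \eqref{eq:wide}. Since $D<16\Delta$,
\[ u(R)\le\frac{\e D}{1000}+\frac{\e\Delta}{1750}\le\frac{\e\Delta}{50}.\qedhere \]
\end{proof}

\subsection{Combining the Two Sides}\label{sec:combine}

A surplus can be converted into a distribution, as long as the other side is accurate too.

\begin{lemma}\label{lem:pass}
Let $0\le u,u'\le w$, with $\|u\|=k+\Delta>k$ and $\|u'\|\ge k$. With one max-flow computation, we can find either a light cut or a distribution $\tilde y$ with
\[ \tilde y(V\sm L)\le\big(2u(R)+u'(L)\big)/\Delta. \]
\end{lemma}
\begin{proof}
Scale $u$ and $u'$ down to $k$-vectors $\tilde z$ and $\tilde z'$, and compute a transport $x$ for them. Define
\[ \tilde y(t)=\frac1\Delta\sum_h\frac{u(h)-\tilde z(h)}{w(h)-\tilde z(h)}\,x(t,h), \]
where $0/0=0$. The column sums of $x$ are $w-\tilde z$, so $\tilde y$ is a distribution. The columns in $R$ contribute at most $u(R)/\Delta$ in total. The other columns contribute at most $x(V\sm L,L\cup S)/\Delta$ to $\tilde y(V\sm L)$, because each fraction is at most $1$. By Lemma~\ref{lem:hall}, this is at most $(u(R)+u'(L))/\Delta$.
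\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
Start with arbitrary $k$-vectors $z,z'$ and with $\eta=k$. In each round, run the loop of Section~\ref{sec:narrow} for the left side, and its mirror image for the right side, both from the same pair $(z,z')$. Primed symbols refer to the right side, and $s,s'$ are the values at the end of the loops.

\emph{If $\e s\le\eta/4$ and $\e's'\le\eta/4$}, replace $(z,z',\eta)$ by $(\hat z,\hat z',\eta/2)$. Start another round if $\eta\ge1/2$. If $\eta<1/2$, apply Lemma~\ref{lem:hall} to $(z,z')$ and stop.

\emph{Otherwise}, this is the last round. A wide side gets the candidates of Section~\ref{sec:wide}. A side that is not wide gets its vector $\hat z$ or $\hat z'$ as its only candidate, with surplus $0$. For each pair $(u,u')$ of a left and a right candidate, add the distribution of Lemma~\ref{lem:pass} to $\mathcal Y$ if the left side is wide. Do the mirror image for $\mathcal Y'$ if the right side is wide. Then stop.

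There are $O(\log n)$ rounds, with $O(\log n)$ calls to Lemma~\ref{lem:decomp} in each. The last round makes $2^{O(\log^2q)}$ calls to Lemmas~\ref{lem:moments} and~\ref{lem:pass}. This gives the running time and the sizes of the lists. A side with $\e\le\e_0$ never reaches step 3 of the loop, so it is never wide and its list stays empty. This proves property~1.

For property~2, suppose that $y(L)\ge p$ and $y'(R)\ge p'$, that no light cut is found, and that neither list contains an improved distribution. Initially $z(R),z'(L)\le k=\eta$. So (H) and its mirror image hold in the first round. By \eqref{eq:complete}, they continue to hold whenever we halve $\eta$. If $\eta$ dropped below $1/2$, then Lemma~\ref{lem:hall} would find a light cut. So some round is the last round in the second sense, and by symmetry we may assume that it has $\e s>\eta/4$. In this round the left side is wide.

Choose one candidate on each side, together with a bound on its error. On a wide side, take the candidate from Lemma~\ref{lem:surplus}, with bound $E=\e\Delta/50$ or $E'=\e'\Delta'/50$. If the right side is not wide, take $\hat z'$ with bound $E'=2\eta/q^2$, which is valid by \eqref{eq:complete}. Thus $u(R)\le E$ and $u'(L)\le E'$. Moreover,
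\[ E>\frac{\e D}{800}>\frac{\e ps}{8000}>\frac{\eta}{32000q}>\frac{2\eta}{q^2}. \]
So the larger of $E$ and $E'$ belongs to a wide side. If $E\ge E'$, then Lemma~\ref{lem:pass} puts in $\mathcal Y$ a distribution with
\[ \tilde y(V\sm L)\le3E/\Delta=3\e/50, \]
and hence $\tilde y(L)\ge(1+p)/2\ge p^+$. If $E'>E$, the mirror image puts an improved distribution in $\mathcal Y'$. Either way we have a contradiction.
\end{proof}

\appendix

\section{Cutting or Mixing a Region}\label{app:mix}

In this appendix we prove Lemma~\ref{lem:mix}. The entropy argument is that of~\cite{KKOV07}, applied to fractional directed matchings.

\paragraph{One round.}
Let $A,B\subseteq U$ be disjoint sets of equal size. Compute a max-flow in $H[U]$ from $A$ to $B$, where each terminal supplies or absorbs at most $\theta$. Compute another from $B$ to $A$. Suppose that one of them, say the first, has value less than $\theta(|A|-\delta N)$. The source side $Y$ of a minimum cut then satisfies
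\[ \theta|A\sm Y|+\theta|B\cap Y|+\partial_UY<\theta(|A|-\delta N). \]
So $|A\cap Y|>\delta N$, $|B\sm Y|>\delta N$ and $\partial_UY\le\theta N$, and we return $Y$.

Otherwise, decompose both flows into paths. Let $P_i^\circ(t,t')$ be the amount sent from $t$ to $t'$, divided by $\theta$, and put $1$ on the diagonal outside $A\cup B$. Add $O(N)$ entries of total value at most $2\delta N$ to obtain a doubly stochastic matrix $P_i\ge P_i^\circ$ that maps $A$ to $B$ and $B$ to $A$. Each of the two flows is feasible, so
\begin{equation}\label{eq:real}
\theta P_i^\circ(U\cap L,U\sm L)\le2\eta_U.
\end{equation}

\paragraph{Choosing the sets.}
Before each round, apply Theorem~\ref{thm:ed} to the undirected graph $W=\sum_i(P_i+P_i^{\mathsf T})$ of the previous rounds, ignoring loops. If every part has fewer than $N/2$ vertices, let $A$ be a union of parts with $N/4\le|A|\le N/2$, and let $B$ be any set of the same size disjoint from $A$. If some part $Z$ has at least $N/2$ vertices, play one final round with $A=U\sm Z$ and $B\subseteq Z$.

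To bound the number of rounds, let $Q=\prod_i(I+P_i)/2$ and consider the sum of the entropies of its rows, which is at most $N\log N$. Multiplying by a doubly stochastic matrix never decreases entropy. Before a round that is not final, we have
\[ Q(A,U\sm A)\le\tfrac12W(A,U\sm A)\le N/200, \]
because the uniform distribution is stationary in every step. So at least $N/8$ rows $f$ of $Q$ have $f(A)\ge24/25$. For such a row and the new matrix $P_i$, the distributions $f$ and $fP_i$ are at total variation distance at least $23/25$. By Pinsker's inequality, the entropy of their average exceeds that of $f$ by $\Omega(1)$. Hence the number of rounds is $\rho=O(\log n)$.

\paragraph{Expansion.}
Let $W$ now include the final round. Consider a cut $(Y,U\sm Y)$ of weight $\omega$, named so that $|Y\cap Z|\le|Z|/2$. Then $|Y\cap Z|\le\omega/\phi$. The final round sends $|Y\sm Z|$ units from $Y\sm Z$ into $Z$. At most $|Y\cap Z|$ of them land in $Y$, and the rest cross the cut. So $|Y|\le2\omega/\phi+\omega\le3\omega/\phi$.

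Let $\bar P=\frac1\rho\sum_iP_i$. We have shown that the symmetric chain $(\bar P+\bar P^{\mathsf T})/2$ has conductance at least $\psi=\phi/(6\rho)=q^{-o(1)}$. By Cheeger's inequality, a row vector $f$ supported on at most $N/2$ terminals satisfies $f(I-\bar P)f^{\mathsf T}\ge\frac{\psi^2}2\|f\|_2^2$. Since $\|f\bar P\|_2\le\|f\|_2$,
\[ \|f(I+\bar P)/2\|_2^2\le\|f\|_2^2-\tfrac12f(I-\bar P)f^{\mathsf T}\le(1-\psi^2/4)\|f\|_2^2. \]

We return $P=\frac12(I+\frac1\rho\sum_iP_i^\circ)$. It is nonnegative and entrywise at most $(I+\bar P)/2$. So its principal submatrices on at most $N/2$ terminals have norm at most $1-\psi^2/8\le1-q^{-1/2}$. Its entries add up to at least $(1-\delta)N$, and \eqref{eq:real} gives $\theta P(U\cap L,U\sm L)\le\eta_U$. Each $P_i$ has $O(m_U)$ nonzero entries, which gives the sparsity and the running time. \qed

\section{Matching Moments}\label{app:moments}

In this appendix we prove Lemma~\ref{lem:moments}. Let $c=\max_ja_j$, which we may assume is nonzero, and let $\nu=c/\|c\|$. Let $f_j(h)=a_j(h)/c(h)\in[0,1]$, with $0/0=0$. Then $a_j(B)=\|c\|\cdot\E_\nu[f_j\mathbf 1_B]$. We will choose $\gamma=q^{-\Theta(r)}$ small enough.

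We use $\Lambda$-regular graphs on any given number $N$ of vertices whose transition matrix is within $\gamma$ of the uniform one in spectral norm, where $\Lambda=\poly(1/\gamma)$. They can be built in $N\poly(1/\gamma)$ time by powering lazy walks on explicit constant-degree expanders; see, for example,~\cite{CGL20}.

\begin{claim}\label{clm:tuples}
For each $1\le i\le r$, we can construct a distribution $\nu_i$ on $V^i$ such that every $f:V\to[0,1]$ satisfies
\[ \Big|\E_{\nu_i}\prod\nolimits_{l=1}^if(h_l)-(\E_\nu f)^i\Big|=O(r\gamma). \]
Each tuple in its support is assigned to one of its entries, and each vertex is assigned at most $(q/\gamma)^{O(r)}$ tuples.
\end{claim}
\begin{proof}
Put all vertices with $\nu(h)<\gamma/n$ in one class. Divide the others into $O(\gamma^{-1}\log(n/\gamma))$ classes, within each of which $\nu$ varies by a factor of at most $1+\gamma$. Making $\nu$ uniform within each class changes it by at most $3\gamma$ in $\ell_1$-norm, so assume that it is.

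Draw classes $C_1,\dots,C_i$ independently according to their mass, and let $N$ be the largest of their sizes. Identify each class with $[0,1]$, divided evenly among its vertices. Take a random walk $\sigma_1,\dots,\sigma_i$ from a uniform start on the expander with vertex set $\{1,\dots,N\}$. Let $h_l$ be the vertex of $C_l$ at a uniformly random point of $[(\sigma_l-1)/N,\sigma_l/N]$.

Given the classes, the expected product is $\E\prod_lF_l(\sigma_l)$. Here $F_l$ takes values in $[0,1]$, and its mean is the mean of $f$ on $C_l$. Replacing the steps of the walk by independent uniform steps, one at a time, changes this expectation by at most $\gamma$ each time. This proves the estimate.

Assign each tuple to an entry from a largest class. That entry determines its $\sigma_l$, and each of the $N$ intervals meets at most two vertices of any class. So there are at most $(2\Lambda)^i$ tuples for each vertex, each position, and each choice of classes.
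\end{proof}

Define $\Phi_j\in\bigoplus_{i=1}^rL^2(\nu_i)$ by $\Phi_j(h_1,\dots,h_i)=\prod_lf_j(h_l)$. Its squared norm is at most $r$. It vanishes on a tuple unless the assigned vertex lies in the support of $a_j$. So all the $\Phi_j$ can be written down in $(q/\gamma)^{O(r)}m=2^{O(\log^3q)}m$ time. Let $\bar\Phi=\E_{j\sim\lambda}\Phi_j$.

Start with $X=0$, and repeat the following $\lceil r/\gamma^2\rceil=2^{O(\log^2q)}$ times. Find the index $j$ that minimizes $\|X+\Phi_j-\bar\Phi\|_2$, list it, and add $\Phi_j-\bar\Phi$ to $X$. Each step takes one pass over the nonzero entries. A random $j\sim\lambda$ would increase $\|X\|_2^2$ by at most $r$ in expectation, so the chosen index does too. Hence the average of $\Phi_j$ over the list is within distance $\gamma$ of $\bar\Phi$.

Fix $B\subseteq V$ and $i\le r$. Take the inner product with the indicator of $B^i$ in $L^2(\nu_i)$, which has norm at most $1$, and apply Claim~\ref{clm:tuples} to each function $f_j\mathbf 1_B$. This shows that the average of $a_j(B)^i$ over the list is within $O(r\gamma)\|c\|^i$ of its expectation under $\lambda$. By the binomial theorem, the average of $(1-a_j(B))^r$ is within $O(r\gamma)(1+\|c\|)^r$ of its expectation. This is at most $q^{-30}$ for a suitable $\gamma=q^{-\Theta(r)}$, and some listed index attains at least the average. \qed

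\end{document}
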